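\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\it Proof:\/}}{\hfill$\Box$\vskip 0.08in}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eQ}{\stackrel{Q}{=}}
\newcommand{\f}{\varphi}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE A short proof of the 5-move classification\\[2mm]
of pretzel and Montesinos links}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
Key Words: {\it 5-move, rational tangle, pretzel link, Montesinos link,
Kauffman bracket, Kauffman polynomial}\\
Mathematics Subject Classification 2020: 57K10, 57K14

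\bigskip\noindent Abstract.\newline
{\footnotesize
We give a short proof of the classification of Montesinos links up to 5-moves
due to D{\c a}bkowski, Ishiwata and Przytycki, and to Stoimenow. It uses one
value of the Kauffman bracket and one value of the Kauffman polynomial. Unless
its bracket vanishes, a normal form outside the pretzel family has the
invariants of a connected sum of trivial links and Hopf links, provided that a
negative number of Hopf links is allowed. This observation and one inequality
replace the case analysis of the earlier proofs.}

\tableofcontents

\section{Introduction}

An $n$-move inserts $n$ half-twists, of either sign, into two parallel strands
of a link. Every link becomes trivial after suitable 2-moves. The corresponding
statement for 3-moves, the Montesinos--Nakanishi conjecture, was disproved by
means of Burnside groups \cite{D-P}. For 5-moves the Jones polynomial already
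gives an obstruction \cite{Pr}, and the natural task is to list the equivalence
classes met by a given family of links.

For Montesinos links this was done, up to the order of columns and relations
among connected sums, by D{\c a}bkowski, Ishiwata and Przytycki
\cite[Theorem 5.1]{DIP} and by Stoimenow \cite[Theorems 3.2 and 4.2]{Sto}. We
reprove Theorem 5.1 of \cite{DIP} in full; it is Theorem \ref{main} below. The
finite tables of closed 3-braids and of links with at most 9 crossings in
\cite{DIP} are not discussed here.

The long part of both earlier proofs is the separation of the normal forms. In
\cite{DIP} it combines formulas for the Jones polynomial, tabulated values for
small pretzel links, Fox colorings and a lemma on multiplicative independence.
In \cite{Sto} five kinds of normal forms are compared case by case. That proof
uses the Jones polynomial at two roots of unity, the homology of the double
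branched cover and the $Q$-polynomial, and it treats pretzel links with three
columns by a separate computation.

Our invariants are taken from these works. The bracket at $t=e^{\pi i/5}$ was
applied to 5-moves by Przytycki \cite{Pr}. The value of the $Q$-polynomial at
$2\cos\frac{2\pi}5$ was studied by Jones and Rong \cite{Jon,Ron}, and its change
of sign under a $(2,2)$-move is Przytycki's observation (see
\cite[Subsection 2.4]{DIP}). Both earlier proofs also split the bracket of a
pretzel link into a large and a small term. The simplification comes from using
the two invariants together from the start, including the sign of the second.
One formula, (\ref{type}), then covers all normal forms outside the pretzel
family that have nonzero bracket. One inequality, (\ref{disc}), separates the
pretzel links from each other and from every link satisfying that formula. No
colorings, homology groups, tables or exceptional cases are needed.

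In Section 2 we reduce rational tangles. In Section 3 we prove the invariance of
the two values and compute them on the tangles that remain. Section 4 contains
the theorem. We quote only Conway's calculus of rational tangles and the
existence and multiplicativity of the two polynomials.

\section{Rational tangles and links modulo 5-moves}

Links are unoriented, and $\sim$ denotes equivalence of links or tangles under
isotopy and 5-moves. We write $T_k$ for the trivial link of $k$ components, $H$
for the Hopf link and $4_1$ for the figure eight knot. The product $S*T$ places
two tangles side by side. The numerator $T^N$ joins the two upper ends and the
two lower ends of $T$. The denominator $T^D$ joins the two left ends and the two
right ends. A quarter turn, which we call {\it rotation}, exchanges these
closures.

Rational tangles $[x]$ are classified by their fractions
$x\in\mathbb Q\cup\{\infty\}$ \cite{Con,G-K}; our signs are those of \cite{DIP}.
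The tangle $[0]$ consists of two horizontal arcs, and $[\infty]$ of two vertical
arcs. A 5-move replaces $[0]$ by $[\pm5]$. The mirror image of $[x]$ is $[-x]$,
its rotation is $[-1/x]$, and
\begin{equation}\label{twist}
[n]*[x]=[x]*[n]=[x+n]\qquad(n\in\mathbb Z).
\end{equation}
The closures of rational tangles are the rational links, and $([x]*[y])^N$ is a
rational link for all $x,y$ \cite{E-S}.

The next lemma and the identities in its proof are due to D{\c a}bkowski,
Ishiwata and Przytycki \cite[Subsection 2.5]{DIP}. We use continued fractions in
place of their induction on minimal alternating diagrams.

\begin{lemma}\label{tangles}
(i) $[\frac25]*[n]\sim[\frac25]$ for every integer $n$.\\
(ii) Every rational tangle is equivalent to $[\infty]$, to $[\frac25]$, or to
$[\frac n2]$ for some integer $n$.
\end{lemma}

\begin{proof}
Write $x\sim y$ for $[x]\sim[y]$. We have $x\sim x+5$, and $\sim$ is preserved
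by the maps $x\mapsto x\pm1$, $x\mapsto-x$ and $x\mapsto1/x$. Thus $2\sim-3$
gives $\frac12\sim-\frac13$. Adding 1 and adding 2, we get
$$\tfrac32\sim\tfrac23,\qquad -\tfrac52\sim\tfrac52\sim\tfrac53 .$$
Inverting the second chain gives $-\frac25\sim\frac25\sim\frac35$. Hence
$\frac25+1\sim-\frac25+1=\frac35\sim\frac25$, which proves (i).

Let $X$ be the set of fractions equivalent to one listed in (ii). By (i), $X$ is
closed under $x\mapsto x\pm1$. After reducing $\frac n2$ modulo 5, the list
consists of the reciprocal pairs
$\{0,\infty\}$, $\pm\{2,\frac12\}$, $\{\frac52,\frac25\}$ and the numbers $\pm1$
and $\pm\frac32\sim\pm\frac23$. So $X$ is also closed under $x\mapsto1/x$. As
$0\in X$, every continued fraction lies in $X$.
\end{proof}

\begin{corollary}\label{rational}
Every rational link is equivalent to $T_1$, $T_2$, $H$ or $4_1$.
\end{corollary}

\begin{proof}
We have $[\infty]^D=T_2$ and $[\frac25]^D=4_1$, while $[\frac n2]^D$ is $T_1$
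for even $n$ and $H$ for odd $n$.
\end{proof}

\section{Two invariants of 5-moves}

From now on we fix the numbers
$$q=e^{\pi i/10},\qquad \zeta=-q^2,\qquad d=q+q^{-1}>0,\qquad
\f=q^2+q^{-2}=\tfrac{1+\sqrt5}2 .$$
Then $\zeta$ is a primitive fifth root of unity, $\zeta^2+\zeta^{-2}=\f^{-1}$,
and $d^2=1+\f^2$.

\subsection{The Kauffman polynomial at $(1,\f^{-1})$}

Let $Q(L)$ be the value at $\f^{-1}$ of the Brandt--Lickorish--Millett--Ho
polynomial, that is, of the Kauffman polynomial with first variable 1. By
\cite{BLM}, $Q$ is an isotopy invariant, it is multiplicative under connected
sum, $Q(T_1)=1$, and
\begin{equation}\label{skein}
[1]+[-1]\eQ\f^{-1}\bigl([0]+[\infty]\bigr).
\end{equation}
Here $\eQ$ means that the linear relation holds for the values of $Q$ whenever
all the tangles are completed to links in the same way. Such a relation can be
rotated, or multiplied by a tangle.

\begin{lemma}\label{Q}
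The number $Q(L)$ is invariant under 5-moves. Moreover,
$$[\tfrac12]\eQ-[-2],\qquad[\tfrac25]\eQ-[\infty],\qquad
Q(T_2)=\sqrt5,\qquad Q(H)=-1 .$$
\end{lemma}

\begin{proof}
Multiply (\ref{skein}) by $[1]$, and then rotate the result:
$$[2]+[0]\eQ\f^{-1}([1]+[\infty]),\qquad
[-\tfrac12]+[\infty]\eQ\f^{-1}([-1]+[0]).$$
Adding these and using (\ref{skein}) again, we obtain
$$[2]+[-\tfrac12]\eQ(\f^{-2}+\f^{-1}-1)([0]+[\infty])=0 .$$
The mirror image of this computation gives $[-2]+[\frac12]\eQ0$.

Multiplying $[2]\eQ-[-\frac12]$ by $[1]$ gives $[3]\eQ-[\frac12]\eQ[-2]$, and
hence $[\pm5]\eQ[0]$. Multiplying it by $[-2]$ gives $[0]\eQ-[-\frac52]$, whose
rotation is $[\infty]\eQ-[\frac25]$. Numerators in (\ref{skein}) give
$Q(T_2)=2\f-1=\sqrt5$, and denominators in $[\frac12]\eQ-[-2]$ give $Q(H)=-1$.
\end{proof}

\subsection{The Kauffman bracket at $t=e^{\pi i/5}$}

Evaluate the Kauffman bracket \cite{Kau} of a diagram with $c$ crossings at a
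number $A$ with $A^{-2}=-q$, and multiply it by $A^{-c}$; this is the rescaling
used in \cite{Kh}. The result, written $\br{\ }$, is computed by the rule
$$[-1]=[0]-q[\infty]$$
at each crossing, a diagram of $k$ disjoint circles having the value $d^{k-1}$.
Reidemeister moves multiply it by plus or minus a power of $A^2$, hence by a
power of $q$, because $q^{10}=-1$. We write $\doteq$ for equality of numbers, or
of vectors, up to a factor $q^j$. Up to $\doteq$, the bracket is a link
invariant, and it is multiplicative under connected sum.

The same rules expand a tangle diagram as $T=\alpha[0]+\beta[\infty]$. Put
$$v(T)=(\delta,\alpha),\qquad\text{where }\delta=\alpha+d\beta .$$
Up to $\doteq$ this vector depends only on the tangle. Since $[0]$ is the unit
for $*$ and $[\infty]*[\infty]=d[\infty]$, we have $v(S*T)=v(S)v(T)$, with
coordinatewise multiplication (compare \cite[Lemma 5.9]{DIP}). The closures are
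given by
\begin{equation}\label{closure}
\br{T^D}=\delta,\qquad \br{T^N}=d\alpha+\beta=\frac{\delta+\f^2\alpha}{d}.
\end{equation}

\begin{lemma}\label{bracket}
Up to $\doteq$, the number $\br L$ is invariant under 5-moves. Moreover,
$$v([n])\doteq(1,\zeta^n),\qquad
v([\tfrac12])\doteq(\f,-\f^{-1}\zeta^{-2}),\qquad
v([\tfrac25])\doteq(0,d\f^{-1}).$$
In particular $\br H\doteq\f$ and $\br{4_1}=0$, while $\br{T_2}\doteq d$.
\end{lemma}

\begin{proof}
We have $v([-1])=(1-qd,1)=(\zeta,1)\doteq(1,\zeta^{-1})$, and multiplicativity
gives $v([n])$. Thus $v([\pm5])\doteq v([0])$. This proves invariance, because
the bracket of a link containing $T$ is a linear function of $v(T)$.

Squaring $[-1]$ gives $[-2]=[0]+(q^3-q)[\infty]$, and by rotation
$[\frac12]=[\infty]+(q^3-q)[0]$. Hence $v([\frac12])=q(\f,q^2-1)$, and
$q^2-1=-(1+\zeta)=-\f^{-1}\zeta^{-2}$.

It follows that $v([-\frac52])\doteq v([\frac12])v([-3])\doteq(\f,-\f^{-1})$. By
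(\ref{closure}), the numerator of $[-\frac52]$ has bracket $0$ and its
denominator has bracket $\doteq\f$. For the rotated tangle $[\frac25]$ this says
that $\delta=0$ and $\f^2\alpha/d\doteq\f$.
\end{proof}

\section{Pretzel and Montesinos links up to 5-move equivalence}

A Montesinos link is a link $([x_1]*\cdots*[x_r])^N$, and the rational tangles
$[x_i]$ are its columns. Let $P(m,s)$ be the pretzel link with $m$ columns
$[\frac12]$ followed by one column $[s]$, $s\in\mathbb Z$. Let $M(k,m)$ stand
for any Montesinos link with $k$ columns $[\frac25]$ and $m$ columns
$[\frac12]$, in an arbitrary order.

\begin{theorem}[\cite{DIP,Sto}]\label{main}\ \\
(1) Every Montesinos link is 5-move equivalent to a member of one of the
following families:
\begin{enumerate}
\item[(i)] the links $P(m,s)$ with $m\geq3$ and $-2\leq s\leq2$;
\item[(ii)] the links $M(k,m)$ with $k\geq1$, $m\geq0$ and $k+m\geq3$;
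\item[(iii)] the connected sums of copies of $T_2$, $H$ and $4_1$, the empty sum
being $T_1$.
\end{enumerate}
(2) Links from different families are not 5-move equivalent. Equivalent links of
family (i) have the same $(m,s)$, and equivalent links of family (ii) have the
same $(k,m)$.
\end{theorem}

\begin{proof}
We prove (1) now, and (2) in Subsections 4.1 and 4.2. Replace each column by a
tangle listed in Lemma \ref{tangles}(ii). If some column is $[\infty]$, the link
is a connected sum of the denominators of the other columns, so it belongs to
(iii).

Otherwise we collect the integer twists by (\ref{twist}). The link becomes
$(C_1*\cdots*C_r*[s])^N$, where each $C_i$ is $[\frac12]$ or $[\frac25]$. If
$r\leq2$, it is rational, and Corollary \ref{rational} leads to (iii). Let
$r\geq3$. If some $C_i$ is $[\frac25]$, this column absorbs $[s]$ by Lemma
\ref{tangles}(i), and we reach (ii). If not, we reduce $s$ modulo 5 and reach
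(i).
\end{proof}

\subsection{The links $M(k,m)$ and connected sums}

For integers $a$ and $b$, we say that $L$ has {\it type} $(a,b)$ if
\begin{equation}\label{type}
\br L\doteq d^{\,a}\f^{\,b}\qquad\text{and}\qquad Q(L)=(\sqrt5)^a(-1)^b .
\end{equation}
A link has at most one type, since $|Q(L)|$ determines $a$, and then $|\br L|$
determines $b$. Having a given type is preserved by 5-moves.

\begin{proposition}\label{types}
A link of family (iii) has bracket $0$, or has a type $(a,b)$ with $b\geq0$. For
$k\geq1$, every link $M(k,m)$ has type $(k-1,\,2-k-m)$.
\end{proposition}

\begin{proof}
We use Lemmas \ref{Q} and \ref{bracket}. A summand $4_1$ makes the bracket
vanish, and a sum of $a$ copies of $T_2$ and $b$ copies of $H$ has type $(a,b)$.

The product of the columns of $M(k,m)$ has $v\doteq(0,d^k\f^{-k-m})$. By
(\ref{closure}), $\br{M(k,m)}\doteq d^{k-1}\f^{2-k-m}$. Replacing each
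$[\frac25]$ by $[\infty]$ and each $[\frac12]$ by $[-2]$ multiplies $Q$ by
$(-1)^{k+m}$. The new link is $T_k$, because $[\infty]$ absorbs integer twists.
Hence $Q(M(k,m))=(\sqrt5)^{k-1}(-1)^{k+m}$.
\end{proof}

Thus a link of family (ii) has nonzero bracket and a type with $b<0$, and this
type determines $(k,m)$. This proves Theorem \ref{main}(2) for families (ii) and
(iii).

\subsection{The pretzel links $P(m,s)$}

Lemma \ref{bracket} and (\ref{closure}) give
\begin{equation}\label{pretzel}
\br{P(m,s)}\doteq\frac{\f^m z}{d},\qquad\text{where }
z=1+(-1)^m\f^{2-2m}\zeta^{s-2m}.
\end{equation}
Since $\f^{-4}=0.145\ldots$ and $\sin\frac{\pi}{20}=0.156\ldots$, for $m\geq3$
we have
\begin{equation}\label{disc}
|z-1|\leq\f^{-4}<0.15<\sin\tfrac{\pi}{20}.
\end{equation}
Consequently $0.85<|z|<1.15$ and $|\arg z|<\frac\pi{20}$, which is half the
argument of $q$. In view of Proposition \ref{types}, the following statement
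completes the proof of Theorem \ref{main}.

\begin{proposition}\label{separate}
Let $m,m'\geq3$.\\
(i) If $P(m,s)\sim P(m',s')$, then $m=m'$ and $s\equiv s'\pmod5$.\\
(ii) The link $P(m,s)$ has nonzero bracket and has no type.
\end{proposition}

\begin{proof}
(i) Let $z'$ correspond to $(m',s')$. By (\ref{pretzel}), $z/z'=q^j\f^{m'-m}$
for some $j$. By (\ref{disc}), $|\arg(z/z')|<\frac\pi{10}$, so $q^j=1$. Also
$\f^{-1}<|z/z'|<\f$, so $m=m'$. Therefore $z=z'$, which gives
$\zeta^s=\zeta^{s'}$.

(ii) The bracket is nonzero because $z\neq0$. Suppose that $P(m,s)$ has type
$(a,b)$. Then $z=q^jd^{a+1}\f^{b-m}$ for some $j$, and (\ref{disc}) forces
$q^j=1$. So $z$ is real. Hence the fifth root of unity $\zeta^{s-2m}$ is real,
that is, $s\equiv2m\pmod5$. Lemma \ref{Q} now gives
$$Q(P(m,s))=(-1)^mQ([s-2m]^N)=(-1)^mQ(T_2)=(-1)^m\sqrt5 .$$
Comparing with (\ref{type}), we find that $a=1$ and that $b-m$ is even. Thus
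$z=d^2\f^{b-m}$ is either at least $d^2\f^{-2}=1.38\ldots$ or at most
$d^2\f^{-4}=0.52\ldots$, contrary to (\ref{disc}).
\end{proof}

\begin{example}
{\rm Our formulas give the absolute values $2.497\ldots$, $3.670\ldots$ and
$0.618\ldots$ for the brackets of $P(3,0)=6^3_1$, $P(4,0)=8^4_1$ and
$M(1,2)=8^2_9$, in agreement with the tables of \cite{DIP}. The link
$P(3,1)=7^3_1$ shows why the sign of $Q$ is needed. Its bracket is
$\doteq(\f^3-\f^{-1})/d=d$, like that of $T_2$, but $Q(7^3_1)=-Q(T_2)$.}
\end{example}

\begin{remark}
{\rm Like the original theorem, Theorem \ref{main} does not say whether the
class of $M(k,m)$ depends on the order of the columns, nor which connected sums
with a summand $4_1$ are equivalent to one another. These are Problems 5.3 and
5.4 of \cite{DIP}, and we do not settle them.}
\end{remark}

\end{document}
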